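\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bbN{{\mathbb N}} \def\bbZ{{\mathbb Z}} \def\bbQ{{\mathbb Q}} \def\bbF{{\mathbb F}}
\def\cH{{\mathcal H}} \def\cB{{\mathcal B}} \def\bA{{\mathbf A}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor} \DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Reg}{Reg} \DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\disc}{disc} \DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn} \DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title[A class number formula for cuspidal functions]
{Green's formula and a class number formula for cuspidal functions}
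\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Three known results form the background of this paper. (1) Green's formula makes the Hall algebra of a quiver over $\bbF_q$ a self-dual braided Hopf algebra. (2) Sevenhant and Van den Bergh deduced that it is generated over $\bbQ$ by cuspidal functions. (3) Bozec and Schiffmann computed the dimensions of the cuspidal spaces from Kac polynomials. We study the lattices inside these spaces. We show that the Gram determinant of the cuspidal lattice is an explicit product of orders of automorphism groups and of numbers $q^N-1$, with exponents determined by Kac polynomials, times the square of the torsion in the homology of the integral Hall algebra. This holds for every quiver and every cuspidal dimension vector, except for proper multiples of isotropic vectors. It measures the congruences between cuspidal functions and Hall products, in particular between cuspidal functions and the quantum group. For two infinite families we prove that the torsion term is trivial at all primes not dividing the order of the base change group, and obtain the exact order of the congruence module at these primes.
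\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $I$, possibly with loops and oriented cycles, and let $k=\bbF_q$ have characteristic $p$. We write $\langle-,-\rangle$ for the Euler form and $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. For $d\in\bbN I$, put $|d|=\sum_i d_i$ and $G_d=\prod_i GL_{d_i}(k)$.

In \cite{Ringel-1990}, Ringel related the Hall algebra of $Q$ to a quantum group. In \cite{Green}, Green proved the formula which makes it a bialgebra, and identified the subalgebra generated by the simple representations of a quiver without loops with one half of the quantum group. The product and the coproduct are induced by Lusztig's induction and restriction functors \cite{Lusztig}. In \cite{FLX}, Fang, Lan and Xiao proved Green's formula for these functors on all semisimple complexes, with the aim of reaching the part of the Hall algebra beyond the quantum group.

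In \cite{SV}, Sevenhant and Van den Bergh showed that this part is governed by the \emph{cuspidal} functions, that is, the functions killed by all proper restrictions. Bozec and Schiffmann \cite{BS} expressed the number of cuspidal functions through Kac polynomials, and their positivity conjecture was proved in \cite{DHS}. For tame quivers, cuspidal functions are described in \cite{Hennecart,DL}.

These results concern vector spaces in characteristic zero, where the cuspidal functions are the orthogonal complement of the Hall products. For functions with integral values this decomposition fails, since a cuspidal function can be congruent to a combination of products. For modular forms the corresponding phenomenon is the congruence between cusp forms and Eisenstein series \cite{Mazur}, and discriminants of lattices of cusp forms are related to special values of zeta functions \cite{Hida}. We prove a formula of this kind for quivers.

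Let $R=\bbZ[1/p]$. Let $\cH=\bigoplus_d\cH_d$ be the Hall algebra of $R$-valued functions on isomorphism classes of representations, with Green's form $(f,g)=\sum_{[M]}f(M)g(M)/|\Aut M|$. Let $C_d\subset\cH_d$ be the lattice of cuspidal functions. Let $E_d\subset \cH_d$ be the lattice of \emph{Eisenstein} functions, that is, of those which are rational combinations of products of functions of smaller dimension. There are three arithmetic invariants.
\begin{itemize}
\item The \emph{regulator} $\Reg_d$ is the Gram determinant of the orthogonal projection of $\cH_d$ to $C_d\otimes\bbQ$.
\item The \emph{congruence module} is the finite group $\Cong_d=\cH_d/(C_d\oplus E_d)$. A prime $\ell\neq p$ divides its order if and only if $c\equiv e\not\equiv0\pmod\ell$ for some $c\in C_d$ and $e\in E_d$.
\item The \emph{torsion} is $\Theta_d=\prod_{r\geqslant1}|(\Tor_r^{\cH}(R,R)_d)_{\mathrm{tors}}|^{(-1)^r}$.
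\end{itemize}

Let $I_\alpha$ be the number of isomorphism classes of indecomposable representations of dimension vector $\alpha$ over $k$. It is a polynomial in $q$, determined by the Kac polynomials \cite{Kac}. Define integers $D_\beta$, $D^{(2)}_\beta$ and $m(\alpha,\kappa)$ by
\begin{gather}
\sum_\beta D_\beta x^\beta=\prod_{\alpha\neq0}(1-x^\alpha)^{I_\alpha},\qquad
\sum_\beta D^{(2)}_\beta x^\beta=\Big(\sum_\beta D_\beta x^\beta\Big)^2,\label{defD}\\
\sum_\beta D_\beta x^\beta u^{\langle\beta,\beta\rangle}=\prod_{\alpha\neq0}\prod_{\kappa\in\bbZ}(1-x^\alpha u^\kappa)^{m(\alpha,\kappa)}.\label{defm}
\end{gather}
Put
\begin{align}
\Pi_d&=\prod_{\beta+n\alpha=d}\ \prod_{\kappa}\big(q^{\kappa-(\alpha,\beta)-n\langle\alpha,\alpha\rangle}-1\big)^{-D_\beta\, m(\alpha,\kappa)},\label{defPi}\\
W_d&=\prod_{0<\beta\leqslant d}\ \prod_{[M],\ \underline{\dim}M=\beta}|\Aut M|^{-D^{(2)}_{d-\beta}}.\label{defW}
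\end{align}
In \eqref{defPi}, $\alpha,\beta\in\bbN I$, $\alpha\neq0$, $n\geqslant1$, and $\kappa$ runs over the integers for which the exponent of $q$ is positive. We consider dimension vectors such that
\begin{equation}\tag{$*$}
|d|\geqslant2\quad\text{and}\quad(\beta,d-\beta)<0\ \text{ for all }\ 0<\beta<d.
\end{equation}
Every $d$ with $|d|\geqslant2$ and $C_d\neq0$ satisfies $(*)$, unless it is a proper multiple of an isotropic vector (Lemma \ref{star}). For $a,b\in\bbQ^\times$, we write $a\sim b$ if $a/b\in\pm p^{\bbZ}$.

\begin{theorem}\label{intro-main}
For any quiver and any $d$ satisfying $(*)$, we have
$$W_d/\Reg_d\ \sim\ \Pi_d\,\Theta_d^2 .$$
\end{theorem}

In particular, up to a power of $p$ and a square, the discriminant of Green's form on the cuspidal space is $W_d\Pi_d$. The consequences for congruences are as follows. Put $N_d=|d|-\langle d,d\rangle$, and let $v_\ell$ be the $\ell$-adic valuation.

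\begin{theorem}\label{intro-cong}
Let $d$ satisfy $(*)$, and let $\ell$ be a prime not dividing $q|G_d|$.\\
(a) We have $v_\ell|\Cong_d|=v_\ell(\Pi_d)+2v_\ell(\Theta_d)$. This number is zero if the order of $q$ modulo $\ell$ exceeds $N_d$.\\
(b) Assume that $Q$ has no loops and that the order of $q$ modulo $\ell$ equals $N_d$. Then every congruence $c\equiv e\pmod\ell$ as above can be realized with $e$ in the $\bbQ$-subalgebra generated by the simple representations, and
$$v_\ell(\Pi_d)=-v_\ell(q^{N_d}-1)\sum_{w}\sgn(w)\mult(d-\rho+w\rho).$$
Here $w$ runs over the Weyl group of the Kac--Moody algebra of $Q$, $\rho$ is its Weyl vector, and $\mult$ is the multiplicity as a positive root.\\
(c) Assume that $d_i\leqslant1$ for all $i$, or that $\langle e_i,e_j\rangle\leqslant-|d|$ for all $i,j$ in the support of $d$. Then the groups $\Tor^{\cH}_r(R,R)_d$ have no $\ell$-torsion, and so $v_\ell|\Cong_d|=v_\ell(\Pi_d)$.
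\end{theorem}

We do not know whether $\Theta_d=1$ in general. Outside the two families in (c), our results therefore determine $\Reg_d$ and $|\Cong_d|$ explicitly only up to squares. This still produces congruences whenever $v_\ell(\Pi_d)$ is odd.

The closest earlier formulas are the determinants of Zagier \cite{Zagier} and Varchenko \cite{Varchenko}, and their versions for free braided algebras and multilinear weight spaces of quantum groups \cite{MS,FG}. When all $d_i\leqslant1$, our formula is essentially of that type. Cyclic rotation of tensors, which we use below, already occurs in Zagier's factorization of the Gram matrix. What we add is a homological form of this factorization. It applies to the whole Hall algebra, whose generators are not known explicitly and whose relations include the quantum Serre relations. The argument was suggested by the description of the bar and cobar complexes of a braided Hopf algebra as the stalk and costalk of a perverse sheaf \cite{KS}, but it uses no sheaves.

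Section 2 recalls Green's formula, cuspidal functions and torsion of complexes. Section 3 proves Theorem \ref{intro-main}. We express its left hand side by the product of the torsions of the bar and cobar complexes, express $\Pi_d$ by torsions of twisted Hochschild complexes, and then use Green's formula to construct one complex which relates all of them. Section 4 proves Theorem \ref{intro-cong} and gives examples.

\section{Hall algebras and torsion of complexes, a brief review}

For an $R$-module $X$, we write $X^\bbQ=X\otimes\bbQ$. In formulas, $|a|\in\bbN I$ is the degree of a homogeneous element $a$. We use Sweedler's notation $\Delta a=\sum a_1\otimes a_2$ with homogeneous terms.

\subsection{Green's formula}\

The product and the coproduct of $\cH$ are
$$(fg)(L)=\sum_{N\subset L}f(L/N)g(N),\qquad
(\Delta f)(M,N)=\frac{1}{|\Ext^1(M,N)|}\sum_{\xi\in\Ext^1(M,N)}f(L_\xi),$$
where $L_\xi$ is the middle term of $\xi$. These are the untwisted product and the averaged restriction, and both are defined over $R$. Put $\chi(\alpha,\beta)=q^{\langle\beta,\alpha\rangle}$. In this normalization, Green's formula and the adjunction between product and coproduct read as follows.

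\begin{theorem}[\cite{Green,Ringel-1996}]\label{green}
For homogeneous $f,g,h\in\cH$, we have
\begin{align*}
\Delta(fg)&=\sum\chi(|f_2|,|g_1|)\,f_1g_1\otimes f_2g_2,\\
(fg,h)&=q^{-\langle|f|,|g|\rangle}(f\otimes g,\Delta h).
\end{align*}
\end{theorem}

Thus $\cH$ is a connected graded Hopf algebra for the braiding $\chi$. Its antipode $S$ is defined over $R$ and satisfies $S(fg)=\chi(|f|,|g|)S(g)S(f)$. A function $c$ of nonzero degree is cuspidal if $\Delta c=c\otimes1+1\otimes c$. In that case $S(c)=-c$.

\subsection{Cuspidal functions}\

The first lemma is due to Sevenhant and Van den Bergh \cite{SV}. We include the short proof.

\begin{lemma}\label{cusp}
(a) For $\delta\neq0$, there is an orthogonal decomposition $\cH_\delta^\bbQ=C_\delta^\bbQ\oplus E_\delta^\bbQ$. The algebra $\cH^\bbQ$ is generated by cuspidal functions.\\
(b) If $C_\delta\neq0$ and $|\delta|\geqslant2$, then $(\delta,e_i)\leqslant0$ for all $i$. In particular, $\langle\delta,\delta\rangle\leqslant0$.
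\end{lemma}
\begin{proof}
Green's form is positive definite, and $C_\delta^\bbQ$ is the orthogonal complement of $E^\bbQ_\delta$ by adjunction. This gives (a). For (b), take nonzero $c\in C_\delta$ and $c'\in\cH_{e_i}$. By Theorem \ref{green}, the Gram matrix of $cc'$ and $c'c$ is
$$(c,c)(c',c')\begin{pmatrix}q^{-\langle\delta,e_i\rangle}&1\\1&q^{-\langle e_i,\delta\rangle}\end{pmatrix},$$
and its determinant is nonnegative.
\end{proof}

Define the \emph{level} of a product of cuspidal functions of degrees $\delta_1,\dots,\delta_r$ to be $\kappa=\sum_j\langle\delta_j,\delta_j\rangle$. Let $\cH^\bbQ_{\beta,\kappa}$ be the span of the products of degree $\beta$ and level $\kappa$. By Lemma \ref{cusp}, it is zero for $\kappa>|\beta|$.

\begin{lemma}\label{level}
The map $\vartheta$ given by $q^{-\langle\beta,\beta\rangle}S^2$ on $\cH_\beta$ is an algebra automorphism of $\cH$, and it acts on $\cH^\bbQ_{\beta,\kappa}$ by $q^{-\kappa}$. The level is a grading of $\cH^\bbQ$, preserved by the product, the coproduct and the antipode.
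\end{lemma}
\begin{proof}
We have $S^2(fg)=q^{(|f|,|g|)}S^2(f)S^2(g)$, so $\vartheta$ is multiplicative. It acts on $C_\delta$ by $q^{-\langle\delta,\delta\rangle}$. Hence the spaces $\cH^\bbQ_{\beta,\kappa}$ are its eigenspaces, and it is invertible over $R$. By Green's formula, the coproduct of a product of cuspidal functions is a combination of tensor products of complementary subproducts, so $\Delta$ preserves the level. Finally, $S$ commutes with $\vartheta$.
\end{proof}

If $d$ satisfies $(*)$ and $d=\delta_1+\dots+\delta_r$ with $r\geqslant2$ and all $\delta_j>0$, then
\begin{equation}\label{positive}
\sum_j\langle\delta_j,\delta_j\rangle-\langle d,d\rangle=-\frac12\sum_j(\delta_j,d-\delta_j)>0 .
\end{equation}

\begin{lemma}\label{star}
Suppose that $|d|\geqslant 2$ and $C_d\neq0$. Then either $(*)$ holds, or $\langle d,d\rangle=0$ and $d$ is a proper multiple of another dimension vector.
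\end{lemma}
\begin{proof}
The support of $d$ is connected, since otherwise $\cH_d$ is spanned by products. For $0<\beta<d$, put $t_i=\beta_i/d_i$ on the support. We use Kac's identity \cite{Kac}
$$(\beta,d-\beta)=\sum_i(d,e_i)\,d_it_i(1-t_i)+\frac12\sum_{i\neq j}(e_i,e_j)\,d_id_j(t_i-t_j)^2 .$$
All terms are nonpositive by Lemma \ref{cusp}. If all vanish, then $\beta$ is proportional to $d$ and $(d,d)=0$.
\end{proof}

\subsection{Bar and cobar complexes}\

We call $A\subset\cH$ \emph{admissible} if $A=\cH\cap A^\bbQ$ and $A^\bbQ$ is a subalgebra generated by homogeneous cuspidal functions. Then $A$ is a Hopf subalgebra, stable under $\vartheta^{\pm1}$, and $A^\bbQ$ is graded by the level. Let $A_+$ be its augmentation ideal. Define $m_A(\alpha,\kappa)\in\bbZ$ by
\begin{equation}\label{defmA}
P_A(x,u)=\sum_{\beta,\kappa}\dim A^\bbQ_{\beta,\kappa}\,x^\beta u^\kappa=\prod_{\alpha\neq0,\ \kappa}(1-x^\alpha u^\kappa)^{-m_A(\alpha,\kappa)} .
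\end{equation}
By the Krull--Schmidt theorem, $P_{\cH}(x,1)^{-1}=\sum_\beta D_\beta x^\beta$.

All complexes are graded homologically. The bar complex $B=B(A)$ has $A_+^{\otimes r}$ in degree $r$, and the cobar complex $\Omega=\Omega(A)$ has $A_+^{\otimes r}$ in degree $-r$. Their differentials are $\sum_j(-1)^{j-1}\mu_j$ and $\partial=\sum_j(-1)^{j-1}\bar\Delta_j$. Here $\mu_j$ multiplies the $j$-th and $(j+1)$-st factors, and $\bar\Delta_j$ applies the reduced coproduct to the $j$-th factor. For a graded left $A$-module $Y$, the bar complex $B(A,Y)$ has terms $A_+^{\otimes r}\otimes Y$ and computes $\Tor^A(R,Y)$.

A subscript $\beta\in\bbN I$ denotes the component of degree $\beta$. The complexes $B_\beta$ and $\Omega_\beta$ are bounded complexes of finitely generated free $R$-modules. The Euler characteristic of each is the coefficient of $x^\beta$ in $P_A(x,1)^{-1}$.

\subsection{Torsion of complexes}\

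In this subsection, complexes are bounded, with finitely generated free terms over $R$. We write $\eu(X)$ for the Euler characteristic. If $X$ has finite homology, put
$$t(X)=\prod_r|H_r(X)|^{(-1)^r}.$$
This number is multiplicative along filtrations whose subquotients have finite homology. Determinants are taken with respect to $R$-bases.

\begin{lemma}\label{torsion}
(a) If $X$ has finite homology, then $t(X^\vee)=t(X)^{-1}$ for the dual complex, and $t(X\otimes Y)=t(X)^{\eu(Y)}$ for any $Y$.\\
(b) If a chain map $\varphi:X\to Y$ is an isomorphism over $\bbQ$, then $t(\mathrm{Cone}\,\varphi)\sim\prod_r\det(\varphi_r)^{(-1)^r}$.\\
(c) If $X,Y$ have finite homology and $\varphi:X^\bbQ\to Y^\bbQ$ is an isomorphism of complexes, then $t(Y)\sim t(X)\prod_r\det(\varphi_r)^{(-1)^r}$.
\end{lemma}
\begin{proof}
Part (a) follows from the universal coefficient theorem and from filtering $Y$ by its terms. In (b), the cone is quasi-isomorphic to the cokernel. In (c), multiply $\varphi$ by a nonzero integer to make it integral. This does not change the product, because $\eu(X)=0$. Then apply (b).
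\end{proof}

\section{Main theorem and proof}

Fix $d$ satisfying $(*)$. Let $A(d)$ be the admissible subalgebra generated over $\bbQ$ by the cuspidal functions of all degrees other than $d$. Then
$$A(d)_\beta=\cH_\beta\quad(\beta<d),\qquad A(d)_d=E_d .$$
We prove Theorem \ref{intro-main} in the following form.

\begin{theorem}\label{main}
For $A=A(d)$, the complexes $B_d$ and $\Omega_d$ have finite homology, and
$$t(B_d)=\Theta_d,\qquad t(\Omega_d)\,t(B_d)\sim W_d/\Reg_d,\qquad t(\Omega_d)/t(B_d)\sim\Pi_d .$$
\end{theorem}

\subsection{The left hand side}\

\begin{proposition}\label{left}
Let $A=A(d)$. If $B_d$ and $\Omega_d$ have finite homology, then $t(B_d)=\Theta_d$ and $t(\Omega_d)t(B_d)\sim W_d/\Reg_d$.
\end{proposition}
\begin{proof}
The quotient $B(\cH)_d/B_d$ is the free module $\cH_d/E_d$, placed in degree $1$. Hence $H_r(B_d)$ is the torsion subgroup of $\Tor^{\cH}_r(R,R)_d$ for every $r$. This gives the first equality.

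Equip $A_{\beta_1}\otimes\dots\otimes A_{\beta_r}$ with the tensor product of Green's forms, multiplied by $q^{-\sum_{j<j'}\langle\beta_j,\beta_{j'}\rangle}$. By Theorem \ref{green}, $\mu_j$ is adjoint to $\bar\Delta_j$. These forms are positive definite, so they define an isomorphism of complexes $B_d^\bbQ\simeq(\Omega_d^\vee)^\bbQ$. Lemma \ref{torsion} gives
$$t(\Omega_d)^{-1}\sim t(B_d)\prod_{r\geqslant1}\disc\big((A_+^{\otimes r})_d\big)^{(-1)^r},$$
where $\disc$ is the Gram determinant.

Put $y=P_A(x,1)-1$. Up to $\sim$, the number $\disc((A_+^{\otimes r})_d)$ is a product of powers of the $\disc(A_\beta)$, and the exponent of $\disc(A_\beta)$ is the coefficient of $x^{d-\beta}$ in $ry^{r-1}$. Since $\sum_r(-1)^rry^{r-1}=-(1+y)^{-2}$, and $A$ agrees with $\cH$ in degrees smaller than $d$, we obtain
$$t(\Omega_d)t(B_d)\sim\prod_{0<\beta\leqslant d}\disc(A_\beta)^{D^{(2)}_{d-\beta}} .$$
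Finally, $\disc(\cH_\beta)\sim\prod_{[M]}|\Aut M|^{-1}$ and $\disc(\cH_d)\sim\disc(E_d)\Reg_d$.
\end{proof}

\subsection{The right hand side}\

In this subsection and the next, $A$ is any admissible subalgebra. Fix $\beta\in\bbN I$. For a graded $A$-bimodule $N$, define
\begin{equation}\label{adjoint}
a\triangleright n=\sum\chi(|a_2|,|n|)\,q^{(|a_2|,\beta)}\,a_1\,n\,S(a_2).
\end{equation}
Green's formula and the identity $S(ab)=\chi(|a|,|b|)S(b)S(a)$ show that this is a left action of $A$. We denote the resulting module by $N^\beta$, and put
$$Z(\beta)=B(A,A^\beta).$$

Fix also $\gamma\neq0$, and define an algebra automorphism $\sigma$ of $A$ by
$$\sigma(a)=\chi(|a|,\gamma)\,q^{(|a|,\beta)}\,\vartheta(a).$$
The inverse $\sigma^{-1}$ acts on $A^\bbQ_{\alpha,\kappa}$ by the scalar
\begin{equation}\label{defz}
z(\alpha,\kappa)=q^{\kappa-\langle\gamma,\alpha\rangle-(\alpha,\beta)} .
\end{equation}
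For $s\geqslant1$, define an operator $\tau_s$ on $(A_+^{\otimes s})_\gamma$ by
$$\tau_s(a_1\otimes\dots\otimes a_s)=(-1)^{s-1}\sigma^{-1}(a_s)\otimes a_1\otimes\dots\otimes a_{s-1}.$$

\begin{lemma}\label{hochschild}
The homology of $Z(\beta)_\gamma$ is isomorphic to that of the cone of a chain map whose component in degree $s-1$ is the endomorphism $1-\tau_s$ of $(A_+^{\otimes s})_\gamma$. Over $\bbQ$, the isomorphism preserves the level.
\end{lemma}
\begin{proof}
Let $N=A\otimes V\otimes A$, where $V$ is an $\bbN I$-graded free $R$-module of finite rank in each degree. The map
$$A\otimes(V\otimes A)\to N^\beta,\qquad a\otimes v\otimes a'\mapsto a\triangleright(1\otimes v\otimes a'),$$
is unitriangular with respect to the degree of the first factor. So $N^\beta$ is a free $A$-module, and $N/(A_+\triangleright N)\simeq V\otimes A$.

Let $[A,N]$ be the span of the elements $an-n\sigma(a)$. The map $a\otimes v\otimes a'\mapsto\sigma^{-1}(a')a\otimes v$ identifies $N/[A,N]$ with $A\otimes V$. Hence $(A_+\triangleright N)_\gamma$ and $[A,N]_\gamma$ are direct summands of $N_\gamma$ of the same rank.

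Over $\bbQ$, the first of them is spanned by the elements $c\triangleright n$ with $c\in A$ cuspidal and $|n|=\gamma-|c|$. For these elements,
$$c\triangleright n=cn-\chi(|c|,\gamma-|c|)\,q^{(|c|,\beta)}\,nc=cn-n\sigma(c),$$
because $\vartheta(c)=q^{-\langle|c|,|c|\rangle}c$. Therefore $(A_+\triangleright N)_\gamma=[A,N]_\gamma$.

Apply this to the terms $A\otimes A_+^{\otimes s}\otimes A$ of the bar resolution of the bimodule $A$, which becomes a free resolution of $A^\beta$. We find that $\Tor^A(R,A^\beta)_\gamma$ is the homology of the twisted Hochschild complex $(A\otimes A_+^{\otimes s})_\gamma$, with differential
\begin{align*}
a_0\otimes\dots\otimes a_s\mapsto{}&\sum_{j=0}^{s-1}(-1)^j\,a_0\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_s\\
&+(-1)^s\sigma^{-1}(a_s)a_0\otimes a_1\otimes\dots\otimes a_{s-1}.
\end{align*}
The tensors with $a_0\in A_+$ form a subcomplex. For $a_0=1$, the component of the differential in this subcomplex consists of the first and last terms, and it equals $(1-\tau_s)(a_1\otimes\dots\otimes a_s)$. This is the usual description of the Hochschild complex of an augmented algebra as a cone, compare \cite{Loday}. All maps used preserve the level.
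\end{proof}

\begin{proposition}\label{right}
(a) We have $\eu(Z(\beta)_\gamma)=0$.\\
(b) The part of level $\kappa$ of $Z(\beta)_\gamma^\bbQ$ is acyclic if
\begin{equation}\label{nonresonant}
\kappa+\langle\beta,\beta\rangle\neq\langle\beta+\gamma,\beta+\gamma\rangle .
\end{equation}
(c) If \eqref{nonresonant} holds for every level $\kappa$ occurring in the modules $(A_+^{\otimes s})_\gamma$, then
$$t(Z(\beta)_\gamma)\sim\prod_{n\alpha=\gamma}\prod_\kappa\big(q^{\kappa-(\alpha,\beta)-n\langle\alpha,\alpha\rangle}-1\big)^{m_A(\alpha,\kappa)},$$
where only the factors with $m_A(\alpha,\kappa)\neq0$ are taken.
\end{proposition}
\begin{proof}
Part (a) follows from Lemma \ref{hochschild}. On the part of level $\kappa$, the operator $\tau_s^s$ is the scalar $z(\gamma,\kappa)$, and this is not $1$ under \eqref{nonresonant}. Then $1-\tau_s$ is invertible over $\bbQ$, which proves (b).

In (c), Lemma \ref{torsion} gives $t(Z(\beta)_\gamma)\sim\prod_s\det(1-\tau_s)^{(-1)^{s-1}}$. Choose a basis of $A_+^\bbQ$ which is homogeneous for the degree and the level, and regard it as an ordered alphabet. Every word of degree $\gamma$ is a rotation of $\omega^n$ for a unique Lyndon word $\omega$ and a unique $n$. Let $e$ be the length of $\omega$, let $(\alpha,\kappa)$ be its degree and level, and put $s=ne$ and $z=z(\alpha,\kappa)$. On the span of the $e$ rotations of $\omega^n$, the operator $\tau_s$ is a weighted cyclic permutation with $\tau_s^e=(-1)^{e(s-1)}z$. Its contribution to the product is
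\begin{equation}\label{cases}
\begin{cases}
(1-z)^{-1}&\text{if $e$ is even},\\
1-z&\text{if $e$ and $n$ are odd},\\
(1+z)^{-1}=(1-z)(1-z^2)^{-1}&\text{if $e$ is odd and $n$ is even}.
\end{cases}
\end{equation}

Write $x_\omega=x^\alpha u^\kappa$. The factorization of words into Lyndon words, with every letter given the sign $-1$, yields
$$P_A(x,u)=\prod_\omega\big(1-(-1)^{e}x_\omega\big)=\prod_{e\text{ even}}(1-x_\omega)\prod_{e\text{ odd}}\frac{1-x_\omega^2}{1-x_\omega}.$$
So a Lyndon word of even length contributes $-1$ to $m_A(\alpha,\kappa)$. One of odd length contributes $1$ to $m_A(\alpha,\kappa)$ and $-1$ to $m_A(2\alpha,2\kappa)$. Now $z(2\alpha,2\kappa)=z^2$, and $\gamma=n\alpha$ is a multiple of $2\alpha$ exactly when $n$ is even. Hence the product of all the contributions \eqref{cases} is $\prod_{n\alpha=\gamma}\prod_\kappa(1-z(\alpha,\kappa))^{m_A(\alpha,\kappa)}$. Substituting $\gamma=n\alpha$ in \eqref{defz} completes the proof.
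\end{proof}

\subsection{Connection between the two sides}\

We now use Green's formula to make the acyclic cobar resolution a complex of $A$-modules. To keep track of the braiding, we pass to the bosonization $\bA=A\rtimes R[\bbZ I]$, see \cite{Radford}. It is generated by $A$ and group-like elements $K_\alpha$, with $K_\alpha aK_\alpha^{-1}=\chi(\alpha,|a|)a$. By Green's formula it is an ordinary Hopf algebra, with
$$\Delta_{\bA}(a)=\sum a_1K_{|a_2|}\otimes a_2,\qquad S_{\bA}(a)=K_{-|a|}S(a)\qquad(a\in A).$$
We denote its Sweedler indices by $(1),(2),\dots$.

\begin{lemma}\label{resolution}
There is a resolution $0\to R\to M^0\to M^1\to\cdots$ by graded left $A$-modules, with $M^r=A\otimes A_+^{\otimes r}$, which has the following property. Filter $M^\bullet$ by the total dimension of the degree of the factor $A_+^{\otimes r}$. This is a decreasing filtration by complexes of $A$-modules, and its associated graded is $\bigoplus_\beta A^\beta\otimes\Omega_\beta$, up to the sign of the differential. Over $\bbQ$, all the structure maps preserve the level.
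\end{lemma}
\begin{proof}
Let $Y$ be a graded $\bA$-module on which $K_\alpha$ acts in degree $\beta$ by $\chi(\alpha,\beta)$. The module $\bA\otimes Y$, with the coaction $\Delta_{\bA}\otimes1$ and the action
\begin{equation}\label{YD}
a\cdot(h\otimes y)=\sum a_{(1)}hS_{\bA}(a_{(3)})\otimes a_{(2)}y,
\end{equation}
is a Yetter--Drinfeld module. This means that its coaction $\delta$ satisfies
$$\delta(av)=\sum a_{(1)}v_{(-1)}S_{\bA}(a_{(3)})\otimes a_{(2)}v_{(0)},$$
which is immediate from \eqref{YD}. Let $\Phi(Y)\simeq A\otimes Y$ be the span of the elements $hK_{|y|}\otimes y$ with $h\in A$. For $a\in A$, we have
\begin{equation}\label{triple}
\sum a_{(1)}\otimes a_{(2)}\otimes a_{(3)}=\sum a_1K_{|a_2|+|a_3|}\otimes a_2K_{|a_3|}\otimes a_3 .
\end{equation}
It follows that $\Phi(Y)$ is a Yetter--Drinfeld submodule, and that its coaction takes values in $\Phi(\Phi(Y))$.

If $Y$ is itself a Yetter--Drinfeld module whose coaction $\delta$ takes values in $\Phi(Y)$, then $\delta:Y\to\Phi(Y)$ is a morphism of Yetter--Drinfeld modules. It is split over $R$ by the counit. We may therefore define
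$$Y^0=R,\qquad M^r=\Phi(Y^r),\qquad Y^{r+1}=M^r/\delta(Y^r).$$
The composites $M^r\to Y^{r+1}\to M^{r+1}$ form a resolution of $R$.

Identify $Y^{r+1}$ with $A_+\otimes Y^r$, and hence $Y^r$ with $A_+^{\otimes r}$. Write $\delta(y)=1\otimes y+\bar\delta(y)$. The projection $M^r\to Y^{r+1}$ sends $1\otimes y$ to $-\bar\delta(y)$. Consequently,
$$\bar\delta(h\otimes y)=\bar\Delta h\otimes y-h\otimes\bar\delta(y)\qquad(h\in A_+,\ y\in Y^r).$$
By induction, $\bar\delta$ is the cobar differential $\partial$. The differential of $M^\bullet$ thus sends $h\otimes y$ to $-h\otimes\partial y$, plus terms in which the second factor has strictly larger degree.

Finally, let $|y|=\beta$. The terms of \eqref{triple} with $|a_2|>0$ strictly increase the degree of $y$. The remaining terms send $hK_\beta\otimes y$ to
$$\sum a_1K_{|a_2|}\,hK_\beta\,K_{-|a_2|}S(a_2)\otimes K_{|a_2|}y
=\sum\chi(|a_2|,|h|)\,q^{(|a_2|,\beta)}\,a_1hS(a_2)K_\beta\otimes y,$$
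where we have renamed $a_3$ as $a_2$. This is the action \eqref{adjoint}.
\end{proof}

Taking the total complex of $B(A,M^\bullet)$, with $M^r$ in degree $-r$, gives the following.

\begin{proposition}\label{connection}
For each $\nu\in\bbN I$, there is a bounded complex $X_\nu$ of finitely generated free $R$-modules which is quasi-isomorphic to $B_\nu$. It contains $\Omega_\nu$ as a subcomplex, and $X_\nu/\Omega_\nu$ has a finite filtration with subquotients
$$Z(\beta)_{\nu-\beta}\otimes\Omega_\beta\qquad(0\leqslant\beta<\nu).$$
Over $\bbQ$, this is compatible with the level.
\end{proposition}

\begin{corollary}\label{casimir}
If $\kappa\neq\langle\nu,\nu\rangle$, the parts of level $\kappa$ of $B^\bbQ_\nu$ and $\Omega^\bbQ_\nu$ are acyclic. In particular, $m_{\cH}(\alpha,\kappa)=m(\alpha,\kappa)$.
\end{corollary}
\begin{proof}
We use induction on $\nu$, the case $\nu=0$ being trivial. For $\beta<\nu$, consider the tensor product of the part of level $\kappa-\kappa'$ of $Z(\beta)^\bbQ_{\nu-\beta}$ with the part of level $\kappa'$ of $\Omega^\bbQ_\beta$. If $\kappa'\neq\langle\beta,\beta\rangle$, the second factor is acyclic by induction. Otherwise the first factor is acyclic by Proposition \ref{right}(b). Hence $B^\bbQ_\nu$ and $\Omega^\bbQ_\nu$ have isomorphic homology in level $\kappa$. The first complex lies in positive degrees and the second in negative degrees, so both are acyclic in this level.

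Taking Euler characteristics for $A=\cH$ gives $P_{\cH}(x,u)^{-1}=\sum_\beta D_\beta x^\beta u^{\langle\beta,\beta\rangle}$. Now compare \eqref{defm} with \eqref{defmA}.
\end{proof}

Corollary \ref{casimir} is a form of the Casimir argument behind the Borcherds denominator identity, which is used in \cite{SV,BS} to count cuspidal functions.

\subsection{Proof of the main theorem}\

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=A(d)$. Any tensor power of $A_+^\bbQ$ is spanned in degree $d$ by expressions involving at least two cuspidal functions. By \eqref{positive},
\begin{equation}\label{alllevels}
\text{every level occurring in some $(A_+^{\otimes r})_d$ is greater than $\langle d,d\rangle$.}
\end{equation}
By Corollary \ref{casimir}, $B_d$ and $\Omega_d$ have finite homology. Proposition \ref{left} gives the first two formulas.

For the third, take $\beta<d$ and put $\gamma=d-\beta$. We have $\eu(\Omega_\beta)=D_\beta$. There are two cases.

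Suppose that $\Omega_\beta$ has finite homology. Then $D_\beta=0$, and $t(Z(\beta)_\gamma\otimes\Omega_\beta)=1$ by Lemma \ref{torsion}(a) and Proposition \ref{right}(a).

Otherwise, the level $\langle\beta,\beta\rangle$ occurs in $\Omega_\beta$ by Corollary \ref{casimir}. By \eqref{alllevels}, every level $\kappa$ occurring in $(A_+^{\otimes s})_\gamma$ then satisfies $\kappa+\langle\beta,\beta\rangle>\langle d,d\rangle$. So $Z(\beta)_\gamma$ has finite homology, Proposition \ref{right}(c) applies, and
$$t(Z(\beta)_\gamma\otimes\Omega_\beta)=t(Z(\beta)_\gamma)^{D_\beta}.$$
Moreover, if $\gamma=n\alpha$ and $m_A(\alpha,\kappa)\neq0$, then the level $n\kappa$ occurs in some $(A_+^{\otimes s})_\gamma$. The corresponding exponent of $q$ is therefore positive:
\begin{equation}\label{exponent}
n\big(\kappa-(\alpha,\beta)-n\langle\alpha,\alpha\rangle\big)=n\kappa+\langle\beta,\beta\rangle-\langle d,d\rangle>0 .
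\end{equation}

In degrees at most $d$, the algebras $A^\bbQ$ and $\cH^\bbQ$ differ only by $C_d^\bbQ$, which has level $\langle d,d\rangle$. Hence $m_A(\alpha,\kappa)=m(\alpha,\kappa)$ for all $\alpha\leqslant d$, except possibly for $(\alpha,\kappa)=(d,\langle d,d\rangle)$. For that pair $m_A=0$, and the factor is omitted in \eqref{defPi}. Proposition \ref{connection} now gives
$$t(B_d)=t(\Omega_d)\prod_{\beta<d}t\big(Z(\beta)_{d-\beta}\otimes\Omega_\beta\big)\sim t(\Omega_d)\,\Pi_d^{-1},$$
as required.
\end{proof}

Dividing the second formula of Theorem \ref{main} by the third proves Theorem \ref{intro-main}.

\section{Congruences between cuspidal and Eisenstein functions}

In this section, $d$ satisfies $(*)$, the prime $\ell$ does not divide $q|G_d|$, and $O=\bbZ_{(\ell)}$.

\subsection{The congruence module}\

\begin{proof}[Proof of Theorem \ref{intro-cong}(a)]
If $\underline{\dim}M\leqslant d$, then $|\Aut M|$ divides $|G_d|$. So $W_d$ is a unit in $O$, and Green's form is perfect on $\cH_d\otimes O$. The projection of $\cH_d\otimes O$ to $C_d^\bbQ$ is therefore the dual lattice of $C_d\otimes O$, and its quotient by $C_d\otimes O$ is $\Cong_d\otimes O$. Thus $v_\ell(\Reg_d)=-v_\ell|\Cong_d|$, and the formula follows from Theorem \ref{intro-main}.

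By Lemma \ref{level} and \eqref{positive}, the operator $S^2$ is the identity on $C_d$, and it is diagonalizable on $E^\bbQ_d$ with eigenvalues $q^{-K}$, where $1\leqslant K\leqslant N_d$. So $S^2-1$ kills $\cH_d/E_d$, and $\prod_{K=1}^{N_d}(q^KS^2-1)$ kills $\cH_d/C_d$. It follows that $\prod_{K=1}^{N_d}(q^K-1)$ kills $\Cong_d$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-cong}(b)]
Let $U\subset\cH^\bbQ$ be the subalgebra generated by the simple representations at the vertices. By Lemma \ref{cusp}, $U_\beta=\cH^\bbQ_{\beta,|\beta|}$. So $U_d$ is the eigenspace of $S^2$ for $q^{-N_d}$. The only eigenvalues of $S^2$ on $\cH_d^\bbQ$ which can be congruent to $1$ modulo $\ell$ are $1$ and $q^{-N_d}$. Hence the projection onto $C_d^\bbQ\oplus U_d$ is a polynomial in $S^2$ with coefficients in $O$. Applying it to a congruence $c\equiv e$ gives a congruence between $c$ and an $O$-valued function in $U_d$. Multiplying that function by an integer congruent to $1$ modulo $\ell$ makes it $R$-valued.

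By \cite{Green,SV} and the Weyl--Kac denominator identity, the Hilbert series $P_U$ of $U$ satisfies
$$P_U^{-1}=\prod_\alpha(1-x^\alpha)^{\mult\alpha}=\sum_w\sgn(w)\,x^{\rho-w\rho}.$$
All monomials $x^\beta u^\kappa$ in $P_{\cH}$ satisfy $\kappa\leqslant|\beta|$. On series with this property, keeping only the terms with $\kappa=|\beta|$ is a ring homomorphism. Using Corollary \ref{casimir}, we obtain
$$m(\alpha,|\alpha|)=\mult\alpha,\qquad\sum_{\langle\beta,\beta\rangle=|\beta|}D_\beta x^\beta=\sum_w\sgn(w)\,x^{\rho-w\rho}.$$
We also see that $D_\beta\, m(\alpha,\kappa)\neq0$ implies $\langle\beta,\beta\rangle\leqslant|\beta|$ and $\kappa\leqslant|\alpha|$.

By \eqref{exponent}, the exponent of $q$ in a factor of $\Pi_d$ is therefore at most $N_d/n$. The number $q^N-1$ in that factor is divisible by $\ell$ exactly when $n=1$, $\kappa=|\alpha|$ and $\langle\beta,\beta\rangle=|\beta|$. Summing the exponents of these factors gives the formula.
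\end{proof}

\subsection{Vanishing of the torsion}\

Let $V$ be an $I$-graded $k$-vector space of dimension vector $d$. For an $I$-graded space $V'$, let $\mathrm{E}(V')$ be the set of representations of $Q$ on $V'$. Define a complex $\cB$ by
$$\cB_r=\bigoplus_{V=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_r=0}\Fun\Big(\prod_{j=1}^r\mathrm{E}(F_{j-1}/F_j),\,O\Big),$$
where the sum is over flags of $I$-graded subspaces. The differential is the alternating sum of the maps which forget one subspace $F_j$. Such a map pulls a function back to the representations on $F_{j-1}/F_{j+1}$ which preserve $F_j/F_{j+1}$, and extends it by zero.

The complex of $G_d$-invariants in $\cB$ is $B(\cH)_d\otimes O$. It is a direct summand, because $|G_d|$ is invertible in $O$. So Theorem \ref{intro-cong}(c) follows from part (a) and the next two propositions.

\begin{proposition}
If $d_i\leqslant1$ for all $i$, the homology of $\cB$ is torsion free.
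\end{proposition}
\begin{proof}
Graded subspaces of $V$ correspond to subsets of the support of $d$. Choose a basis of $\Fun(k,O)$ containing the constant function $1$ and the characteristic function $\delta_0$ of $0$. Let $\varphi=(\varphi_a)$ assign a basis element to each arrow $a$ in the support. Let $\mathcal L_\varphi$ be the set of subsets $J$ such that $\varphi_a=\delta_0$ for all arrows leaving $J$, and $\varphi_a=1$ for all arrows entering $J$.

The complex $\cB$ is a direct sum over all $\varphi$. The summand for $\varphi$ has as a basis the flags in $\mathcal L_\varphi$, where a flag carries the product of the $\varphi_a$ over the arrows inside its subquotients. Up to a shift, this summand is the reduced chain complex of the order complex of the proper part of $\mathcal L_\varphi$. The set $\mathcal L_\varphi$ is closed under unions and intersections, so it is a distributive lattice. Its order complex is shellable \cite{Bjorner}, and hence has torsion free homology.
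\end{proof}

\begin{proposition}
If $\langle e_i,e_j\rangle\leqslant-|d|$ for all $i,j$ in the support of $d$, the homology of $\cB$ is free and concentrated in degree $1$.
\end{proposition}
\begin{proof}
Following \cite{AGR}, call a nonzero proper subrepresentation $N\subset L$ a \emph{waist} if every subrepresentation of $L$ contains $N$ or is contained in $N$. The waists of $L$ form a chain. If $N$ is a waist, the other waists of $L$ correspond to those of $N$ and of $L/N$. We need two facts.

First, let $M,N$ be nonzero representations of total dimensions $a,b$, whose dimension vectors have sum at most $d$. We claim that $N$ is a waist in some extension of $M$ by $N$. If it is not a waist in $L_\xi$, choose $L'\subset L_\xi$ incomparable with $N$. Then $\xi$ vanishes in $\Ext^1((L'+N)/N,\,N/(L'\cap N))$. Hence it vanishes in $\Ext^1(T,T')$ for some simple subrepresentation $T$ of $M$ and some simple quotient $T'$ of $N$. The map $\Ext^1(M,N)\to\Ext^1(T,T')$ is surjective, and its target has dimension at least $-\langle\underline{\dim}T,\underline{\dim}T'\rangle\geqslant|d|$. There are fewer than $q^{a+b}\leqslant q^{|d|}$ pairs $(T,T')$. So these conditions do not cover all $\xi$, and the claim follows.

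Second, let $L=L_0\supsetneq\dots\supsetneq L_s=0$ be subrepresentations. Then $L_1,\dots,L_{s-1}$ are all waists if and only if each $L_j/L_{j+1}$, for $0<j<s$, is a waist of $L_{j-1}/L_{j+1}$. Necessity is clear. Conversely, let $L'\subset L_{i-1}$ be a subrepresentation not contained in $L_i$. Apply the hypothesis successively to the image of $L'\cap L_{j-1}$ in $L_{j-1}/L_{j+1}$, for $j=i,\dots,s-1$. This gives $L'+L_{j+1}\supset L_i$ at each step, and finally $L'\supset L_i$.

Let $\nu(L)$ be the number of nonzero subrepresentations of $L$. For $0\neq N\subsetneq L$, we have $\nu(L)\geqslant\nu(L/N)+\nu(N)$, with equality exactly when $N$ is a waist. The complex $\cB$ has a basis of characteristic functions of points. Give each of them the weight $\sum_j\nu(M_j)$, where the $M_j$ are its representations on the subquotients. The differential does not decrease the weight. It suffices to prove the assertion for the associated graded complex, whose differential retains only those extensions in which the forgotten subspace is a waist.

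Refine the flag of a basis element by all the waists of its $M_j$. We obtain a flag of some length $s$, together with representations without waists on its subquotients. The graded differential preserves these data. Fix them, and choose a splitting of the refined flag. By the second fact, the representations on $V$ with these data form a product $\prod_{1\leqslant a<b\leqslant s}Y_{ab}$, where $Y_{ab}$ is the set of allowed blocks in position $(a,b)$. The block is arbitrary for $b>a+1$, and $Y_{a,a+1}$ is nonempty by the first fact.

Say that $(a,b)$ crosses $j$ if $a\leqslant j<b$. The summand of the graded complex for our data is
$$\bigoplus_{J\subset\{1,\dots,s-1\}}\ \bigotimes_{(a,b)\text{ crossing no }j\in J}\Fun(Y_{ab},O),$$
with the term $J$ in degree $|J|+1$, and with the differential given by pulling back functions. Split each $\Fun(Y_{ab},O)$ into the constants and a complement. The complex then splits according to the set $\Sigma$ of positions where the complement is taken. In the summand for $\Sigma$, the index $J$ runs over all subsets of the set $J_\Sigma$ of indices crossed by no member of $\Sigma$, and the differential is that of a cube with identity maps. This summand is acyclic if $J_\Sigma\neq\varnothing$. Otherwise it is a free module in degree $1$.
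\end{proof}

\subsection{Examples}\

(1) Let $Q$ be the Kronecker quiver with $m\geqslant2$ arrows, and $d=(1,1)$. Then $\Pi_d=q^m-1$. Put $h=|\mathbb P^{m-1}(k)|$. The cuspidal functions are the functions on $\mathbb P^{m-1}(k)$ with sum zero, extended by zero at the split representation. Directly, $\Cong_d\simeq\bbZ/h\bbZ$, $\Reg_d\sim h^{-1}(q-1)^{1-h}$ and $W_d=(q-1)^{2-h}$. This agrees with Theorem \ref{intro-main}.

(2) Let $Q$ be an orientation of the complete graph on $n\geqslant3$ vertices, and $d=(1,\dots,1)$. Then $N_d=\binom n2$. The multiplicities of $d$ and $d-e_i$ are $(n-1)!$ and $(n-2)!$, and only $w=1$ and the simple reflections contribute in Theorem \ref{intro-cong}(b). For every prime $\ell$ modulo which $q$ has order $\binom n2$, we obtain
$$v_\ell|\Cong_d|=(n-2)!\ v_\ell\big(q^{\binom n2}-1\big).$$
In particular, some cuspidal function is congruent modulo $\ell$ to an element of the quantum group which is nonzero modulo $\ell$.

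(3) Let $Q$ have one vertex and $g\geqslant3$ loops, let $d=2$, and put $c=q^g$. Then $D_1=-c$, $m(1,1-g)=c$ and $m(2,2-2g)=\binom c2$. Away from the primes dividing $q(q^2-1)$, Theorem \ref{intro-cong}(c) gives
$$|\Cong_2|=(q^{2g-2}-1)^{\binom c2}\,(q^{g-1}+1)^{c}.$$

(4) Let $Q$ be of type $\widetilde D_4$, with central vertex $0$, and let $d=\delta$ be the minimal imaginary root. The terms $\beta=0$, $\beta=e_i$ and $\beta=e_1+e_2+e_3+e_4$ contribute $(q^6-1)^{-4}$, $(q^6-1)^5$ and $(q^3-1)^{-1}$, and no others contribute. Thus $\Pi_\delta=q^3+1$. Every prime $\ell\nmid q(q^2-1)$ which divides $q^2-q+1$ to an odd power is a congruence prime. For instance, over $\bbF_3$ there is a nontrivial congruence modulo $7$ between a cuspidal function and an element of the quantum affine algebra.

\end{document}
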